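\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gd}{{\mathfrak d}}

\begin{document}

\title{A maximal cofinitary group smaller than all mad families}
\author{Claude}
\date{Autonomous unpublished manuscript}

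\begin{abstract}
We prove that, consistently with ZFC, some maximal cofinitary group and
some maximal eventually different family are smaller than every infinite
mad family. For example, one can have $\ga_e=\ga_p=\ga_g=\aleph_\omega$
and $\ga=\aleph_{\omega+1}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The almost disjointness number $\ga$ has three close relatives
$\ga_e,\ga_p,\ga_g$, in which infinite sets are replaced by functions, by
permutations, and by the members of a permutation group; see Definition
\ref{z1}. How do they compare with $\ga$?

They can be larger. Zhang \cite{Zh00} proved the consistency of
$\ga<\ga_g$. Brendle, Spinas and Zhang \cite{BSZ00} showed that
$\mathrm{non}(\mathcal M)$ is a lower bound for $\ga_p$ and $\ga_g$, as it
is for $\ga_e$, so all three exceed $\ga$ in the random model. Whether any
of them can be smaller than $\ga$ has, to our knowledge, remained open
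since then.

The familiar ways of increasing $\ga$ do not answer this. Increasing $\gb$
increases all four cardinals. Shelah's models of $\gd<\ga$ \cite{Sh700}
rest on an averaging argument which applies equally to all four kinds of
families. Brendle \cite{Br03} adapted that construction to get
$\ga=\aleph_\omega$, and Fischer and T\"ornquist \cite{FT15} to get
$\ga_g=\aleph_\omega$, without obtaining $\ga_g<\ga$. Recently Pelayo
G\'omez \cite{PG26} proved that $\gd=\aleph_1$ implies $\ga=\aleph_1$, which
rules out ${}^\omega\omega$-bounding extensions of models of CH.

Here we show that all three can be smaller than $\ga$. Assume GCH, let
$\delta\ge\aleph_4$ be regular, and let $\mu>\delta$ have cofinality
$\aleph_0$. We construct a c.c.c.\ forcing notion which forces:
\begin{enumerate}
\item[(a)] $\gb=\gd=\delta$;
\item[(b)] $\ga_e=\ga_p=\ga_g=\mu$;
\item[(c)] $\ga=2^{\aleph_0}=\mu^+$.
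\end{enumerate}
No large cardinals are used.

The plan comes from Shelah's work on the character spectrum \cite{Sh915}.
There a cardinal is removed from a spectrum by passing again and again from
an iteration to its ultrapower, with a specially defined limit at limit
stages. The objects that should survive are attached to an index set which
is kept fixed throughout. We do the same with a fixed set $X$ of $\mu$
Cohen reals. Only the order along which we iterate is enlarged, and the
Erd\H os--Rado theorem lets us replace the measure by a tail filter.

A family of fewer than $\mu$ reals then has an average, built from members
of $X$ that the family does not mention. So it is not maximal, in any of
the four senses. A family of size $\mu$ may mention all of $X$, and this is
where the four notions part. We arrange that the forcing preserves
convergence of sequences from $X$. Then countably many averages of an
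almost disjoint family can be \emph{united}. The union meets infinitely
many members and is almost disjoint from a prescribed subfamily of size
$<\mu$. Doing this $\omega$ times shows that the family is not mad. Total
functions cannot be united, and in fact we build a maximal cofinitary group
and a maximal eventually different family directly from $X$.

In \S1 we describe the forcing. Iteration along a template is due to Shelah
\cite{Sh700}, see also Brendle \cite{Br02}; we include proofs because our
iterands are not Suslin. In \S2 we eliminate the mad families. In \S3 we
construct the group and the family of functions. The coding of reals by
functions and permutations used there, and the device of altering the codes
on sparse sets, come from the Borel constructions of Horowitz and Shelah
\cite{HS1,HS2} and Schrittesser \cite{Sc23}.

As in \cite{Sh915}, $p\le q$ means that $q$ is the stronger condition.

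\begin{definition}\label{z1}
1) $\ga$ is the least size of an infinite maximal almost disjoint (mad)
family of infinite subsets of $\omega$.

\noindent
2) Two functions on $\omega$ are \emph{eventually different} if they agree
at only finitely many places. $\ga_e$ is the least size of a maximal family
of pairwise eventually different members of ${}^\omega\omega$, and $\ga_p$
is defined likewise for permutations of $\omega$.

\noindent
3) A group of permutations of $\omega$ is \emph{cofinitary} if each member
other than the identity has finitely many fixed points. $\ga_g$ is the
least size of a maximal cofinitary group.
\end{definition}

\section{Preliminaries}

We define templates and the forcing along a template, and prove that
subsets of the template give complete subforcings. Each coordinate adds a
dominating real and a subset of ${}^{\omega>}2$ which avoids the Cohen
reals. An uncountable cardinal $\mu$ is fixed.

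\begin{definition}\label{a1}
1) A \emph{template} is a linear order $L$ with a sequence
$\langle\cI_y:y\in L\rangle$ such that, writing $L_y=\{z\in L:z<y\}$:
\begin{enumerate}
\item[(a)] $\cI_y$ is a family of countable subsets of $L_y$ which contains
the finite ones and is closed under subsets and finite unions;
\item[(b)] if $y<z$ then $\cI_y\subseteq\cI_z$;
\item[(c)] there is no $\langle y_n:n<\omega\rangle$ with
$\{y_m:m>n\}\in\cI_{y_n}$ for every $n$.
\end{enumerate}
Members of $L$ are called \emph{indices}. A subset $A$ of $L$ is a template
with the families $\cI_y\cap\cP(A)$, $y\in A$. Isomorphisms preserve the
order and these families.

\noindent
2) For countable $A,B\subseteq L$ let $B\prec A$ mean that $B\subseteq A$
and $B\in\cI_y$ for some $y\in A$. By (c), $\prec$ is well founded.
\end{definition}

Let $\bbC$ be the set of finite partial functions from $\mu\times\omega$ to
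$2$. It adds Cohen reals $x_\xi\in{}^\omega2$, and we put
$X=\{x_\xi:\xi<\mu\}$. A subtree of ${}^{\omega>}2$ is \emph{thin} if it
has only countably many branches, all of them in $X$. By Cantor--Bendixson
analysis, a thin tree gains no branches in further extensions.

An \emph{entry at $n$} is a member of $\omega\times\cP({}^n2)$. An entry
$(a,U)$ \emph{obeys} an entry $(k,T)$ if $a\ge k$ and $U\cap T=\emptyset$.
A \emph{stem} is a finite sequence $s$ such that $s(n)$ is an entry at $n$.

\begin{definition}\label{a2}
We define $\bbP_A$ for countable $A\subseteq L$ by $\prec$-recursion, with
$\bbP_\emptyset=\bbC$.

\noindent
1) A \emph{$B$-guard} is a pair $N=(B,\langle N_n:n<\omega\rangle)$, where
$N_n$ maps a maximal antichain of $\bbP_B$ to entries at $n$. So $N$ is a
name of a sequence $\langle(k_n,T_n):n<\omega\rangle$. We require that
either all $T_n$ are empty (\emph{first kind}), or $B=\emptyset$, all $k_n$
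are $0$, and $\bigcup_nT_n$ is forced to be a thin tree (\emph{second
kind}).

\noindent
2) A condition $p\in\bbP_A$ consists of $c^p\in\bbC$, a finite
$u^p\subseteq A$, and for each $y\in u^p$ a stem $s^p_y$ and a finite set
$F^p_y$. Each member of $F^p_y$ is a $B$-guard for some $B\subseteq A$ with
$B\in\cI_y$.

\noindent
3) $p\le q$ iff $c^p\subseteq c^q$, $u^p\subseteq u^q$, and for every
$y\in u^p$:
\begin{enumerate}
\item[(a)] $s^p_y\subseteq s^q_y$ and $F^p_y\subseteq F^q_y$;
\item[(b)] if $N\in F^p_y$ and $|s^p_y|\le n<|s^q_y|$, then for some
$r\in\dom(N_n)$ we have $r\le q$ and $s^q_y(n)$ obeys $N_n(r)$.
\end{enumerate}
This is a recursion on the set-theoretic rank of $p$, and does not depend
on $A$.

\noindent
4) For arbitrary $C\subseteq L$ let $\bbP_C$ be the union of the $\bbP_A$
for countable $A\subseteq C$, and let $\bbP=\bbP_L$. We obtain
$p\rest C\in\bbP_C$ from $p$ by deleting the indices outside $C$ and the
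$B$-guards with $B\not\subseteq C$.
\end{definition}

\begin{observation}\label{a3}
1) $\le$ is a quasi order. Enlarging $c^p$, adding indices, or adding
guards gives an extension of $p$. In particular $p\rest C\le p$.

\noindent
2) If $r\in\bbP_C$ and $r\le q$, then $r\le q\rest C$. Hence members of
$\bbP_C$ which are compatible in $\bbP$ are compatible in $\bbP_C$.

\noindent
3) Every $\bbP_C$ satisfies the c.c.c.

\noindent
4) If $p\rest L_y\le r\in\bbP_{L_y}$, then replacing $p\rest L_y$ by $r$ in
$p$ gives a common extension of $p$ and $r$. We call this \emph{gluing}.

\noindent
5) If $p\in\bbP_A$ and $y\in u^p$, then there is $B\subseteq A$ in $\cI_y$
such that $p\rest L_y\in\bbP_B$ and every member of $F^p_y$ is a $B'$-guard
for some $B'\subseteq B$.
\end{observation}

\begin{proof}
Transitivity and (2) follow by induction on the rank of the weakest
condition involved. For (3) use the $\Delta$-system lemma: if $c^p\cup c^q$
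is a function and $p,q$ have the same stems on $u^p\cap u^q$, then their
coordinatewise union extends both. Part (4) follows from (1), and (5) from
\ref{a1}(a),(b).
\end{proof}

\begin{claim}\label{a4}
Let $C\subseteq A\subseteq L$ be countable and $p\in\bbP_A$. Then there is
$p^*\in\bbP_C$ above $p\rest C$ such that:
\begin{enumerate}
\item[$(*)$] if $D$ is countable, $D\cap A\subseteq C$ and
$p^*\le q\in\bbP_D$, then $p,q$ have a common extension in
$\bbP_{A\cup D}$.
\end{enumerate}
Consequently $\bbP_C\lessdot\bbP_A$ for all $C\subseteq A\subseteq L$.
\end{claim}

\begin{proof}
Call such $p^*$ a \emph{reduct} of $p$ for $(A,C)$. We use
$\prec$-induction on $A$. If $u^p=\emptyset$, take $p^*=p$. Otherwise let
$y=\max u^p$, $s=s^p_y$, $p'=p\rest L_y$, and take $B$ as in \ref{a3}(5).
Then $B\prec A$, so $p'$ has a reduct $a^*$ for $(B,B\cap C)$.

\smallskip\noindent
\underline{Case 1}: $y\notin C$.

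Let $p^*=a^*$. Given $q$ as in $(*)$, take a common extension of $p'$ and
$q$ in $\bbP_{B\cup D}$. The index $y$ does not occur in it, so we can add
$(s,F^p_y)$ at $y$.

\smallskip\noindent
\underline{Case 2}: $y\in C$.

Let $I_{|s|-1}=\{a^*\}$ and $p_{a^*}=p'$. For $n\ge|s|$ we choose an
antichain $I_n$ of $\bbP_{B\cap C}$, maximal above $a^*$ and refining
$I_{n-1}$, and $p_a\in\bbP_B$ for $a\in I_n$, such that:
\begin{itemize}
\item $a$ is a reduct of $p_a$ for $(B,B\cap C)$;
\item $p_a\ge p_b$, where $b$ is the member of $I_{n-1}$ below $a$;
\item $p_a$ lies above a member of $\dom(N_n)$ for every $N\in F^p_y$.
\end{itemize}
Suitable $a$ are dense above each $b\in I_{n-1}$. Indeed, given $b'\ge b$
in $\bbP_{B\cap C}$, take a common extension of $b'$ and $p_b$ in $\bbP_B$.
Extend it to satisfy the third demand, which is possible because
$\bbP_{B'}\lessdot\bbP_B$ for $B'\subseteq B$ by the induction hypothesis.
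A reduct of the result lies above $b'$ by \ref{a3}(2).

Let $N^*$ be a $(B\cap C)$-guard of the first kind such that, for
$n\ge|s|$, we have $I_n\subseteq\dom(N^*_n)$ and $N^*_n(a)=(k,\emptyset)$,
where $k$ bounds the numbers which $p_a$ decides for the $N_n$,
$N\in F^p_y$. Let $p^*$ be $a^*$ together with, at $y$, the stem $s$, the
guard $N^*$, and the guards of $p\rest C$ at $y$. The latter include all
guards of the second kind in $F^p_y$.

Let $q$ be as in $(*)$. For $|s|\le n<|s^q_y|$ there is $a_n\le q$ in
$\dom(N^*_n)$ such that $s^q_y(n)$ obeys $N^*_n(a_n)$. By \ref{a3}(2),
$a_n\in I_n$ and the $a_n$ increase. Let $a$ be the last of them, or $a^*$
if there are none. As $a\le q\rest L_y$, the conditions $p_a$ and
$q\rest L_y$ have a common extension $r\in\bbP_{B\cup(D\cap L_y)}$. Glue
$r$ into $q$ and add $F^p_y$ at $y$. The result extends $q$. It also
extends $p$: clause \ref{a2}(3)(b) at $y$ holds for guards of the first
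kind by the choice of $N^*$, and for those of the second kind because
$p^*\le q$.

\smallskip
The last sentence of the claim follows for countable sets from $(*)$ and
\ref{a3}(2). The general case follows by the c.c.c.
\end{proof}

\begin{observation}\label{a5}
A \emph{canonical name} of a real is a sequence of functions from maximal
antichains of $\bbP$ into $\omega$. The \emph{support} of a condition or a
canonical name is the pair $(S,B)$ of the sets of all $\xi<\mu$ and all
$y\in L$ that occur in it hereditarily. Both sets are countable.

A permutation $\pi$ of $\mu$ and an isomorphism between countable
$A,A'\subseteq L$ induce an isomorphism from $\bbP_A$ onto $\bbP_{A'}$. The
image of a condition or name depends only on what the two maps do on its
support. By \ref{a4}, this isomorphism preserves the forcing in $\bbP$ of
arithmetical statements about such names. A permutation $\pi$ alone induces
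an automorphism of $\bbP$, also denoted $\pi$.
\end{observation}

\begin{claim}\label{a6}
Let $G\subseteq\bbP$ be generic. For $y\in L$ let
$s_y=\bigcup\{s^p_y:p\in G,\ y\in u^p\}$ and write
$s_y(n)=(d_y(n),U_y(n))$.

\noindent
1) $s_y$ is infinite. If $B\in\cI_y$ and $N$ is a $B$-guard, then $s_y(n)$
obeys $N_n[G]$ for almost all $n$.

\noindent
2) If $B\in\cI_y$ and $W=\mathbf V[G\cap\bbP_B]$, then $d_y$ dominates
${}^\omega\omega\cap W$, and $d_y\bmod2$ is a Cohen real over $W$. For
$z\in{}^\omega2\cap W$, the set $\{n:z\rest n\in U_y(n)\}$ is finite iff
$z\in X$.

\noindent
3) $p\in G$ iff $p$ is \emph{true}, which means: $c^p$ agrees with the
$x_\xi$, and for $y\in u^p$ we have $s^p_y\subseteq s_y$ and $s_y(n)$ obeys
$N_n[G]$ whenever $N\in F^p_y$ and $n\ge|s^p_y|$.
\end{claim}

\begin{proof}
1), 2) To any $p$ we may add $y$ and any guard allowed at $y$. Take $B$ as
in \ref{a3}(5), large enough for the names under discussion. By \ref{a4} we
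can extend $p\rest L_y$ in $\bbP_B$ to decide the guards in $F^p_y$ up to
any length $l$. After gluing, we may prolong the stem at $y$ to length $l$
by any entries which obey the decided values.

The entries $(a,\emptyset)$ with $a$ large always do so, whatever the
parity of $a$. This gives (1) and the assertions about $d_y$. If $z\in X$,
its initial segments form a thin tree, so (1) applies. If $z\notin X$, then
for large $n$ the node $z\rest n$ lies outside the finitely many thin trees
named in $F^p_y$, and we may use an entry $(a,\{z\rest n\})$.

3) Members of $G$ are clearly true. For the converse it suffices to show
that a true $p$ is compatible with every $q\in G$. We prove by induction on
$|u^p|$ that if both belong to $\bbP_J$, where $J$ is an initial segment of
$L$, then they have a common extension in $\bbP_J$. This is clear if
$u^p=\emptyset$. Otherwise let $y=\max u^p$. Extending $q$ within
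$G\cap\bbP_J$, assume $s^p_y\subseteq s^q_y$. Choose $q'\in G\cap\bbP_{L_y}$
above $q\rest L_y$ and above the members of $G\cap\dom(N_n)$, for
$N\in F^p_y$ and $n<|s^q_y|$. By induction $p\rest L_y$ and $q'$ have a
common extension in $\bbP_{L_y}$. Glue it into $q$ and add $F^p_y$ at $y$.
\end{proof}

\section{Consistency of no small mad families}

We now choose the template so that it contains limits of many sequences,
and show that the forcing of \S1 leaves no infinite mad family of size
$\le\mu$. Claim \ref{b4} plays the part of the ultrapower and limit
constructions of \cite[\S2]{Sh915}. Claims \ref{b8} and \ref{b9} handle the
size $\mu$ itself.

\begin{hypothesis}\label{b1}
GCH holds, $\aleph_4\le\delta=\cf(\delta)<\mu$, $\cf(\mu)=\aleph_0$ and
$\lambda=\mu^+$. Fix cardinals $\mu_n<\mu$ increasing to $\mu$.
\end{hypothesis}

\begin{definition}\label{b2}
1) A \emph{$\delta$-template} is a template $L$ which contains $\delta$ as
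a cofinal suborder, has least element $0$, and satisfies
$\cI_\alpha=[L_\alpha]^{\le\aleph_0}$ for $\alpha<\delta$.

\noindent
2) $\bar b,\bar b'\in{}^\omega L$ are \emph{alike over} $B$ if the identity
on $B$ together with $b_n\mapsto b'_n$ is a well defined isomorphism
between the corresponding subsets of $L$.

\noindent
3) A sequence $\langle\bar b^i:i<\omega_3\rangle$ is \emph{convergent} if,
for each countable $B\subseteq L$, all its terms from some point on are
alike over $B$. We call $\bar b^*$ its \emph{limit over} $L'\subseteq L$
if, for each countable $B\subseteq L'$, all its terms from some point on
are alike to $\bar b^*$ over $B$.
\end{definition}

\begin{claim}\label{b3}
In any template, each sequence $\langle\bar b^i:i<\omega_4\rangle$ has a
convergent subsequence of length $\omega_3$.
\end{claim}

\begin{proof}
There are at most $\aleph_2$ isomorphism types, so assume all $\bar b^i$
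are alike over $\emptyset$. For $a\subseteq\omega$ let
$\bar b^i[a]=\{b^i_n:n\in a\}$ and $J^i_a=\{y:\bar b^i[a]\in\cI_y\}$. This
is an end segment of $L$. Colour a pair $i<j$ by recording how $b^i_n$
compares with $b^j_n$ for each $n$, and how $J^i_a$ compares with $J^j_a$
under inclusion for each $a$. There are $\aleph_2$ colours, and
$\aleph_4\to(\aleph_3)^2_{\aleph_2}$ by the Erd\H os--Rado theorem. Along a
homogeneous set of type $\omega_3$, all the $b^i_n$ and $J^i_a$ are
monotone in $i$.

Let $B$ be countable. Each $\cI_y$ is an ideal, so the type of $\bar b^i$
over $B$ is determined by its type over $\emptyset$ and the truth values of
\[
b^i_n<y,\qquad b^i_n=y,\qquad \bar b^i[a]\in\cI_y,\qquad B'\in\cI_{b^i_n},
\]
for $n<\omega$, $y\in B$, $a\subseteq\omega$ and $B'\subseteq B$. Each of
these is eventually constant, by monotonicity and \ref{a1}(b). There are
only $\aleph_1$ of them.
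\end{proof}

\begin{claim}\label{b4}
There is a $\delta$-template $L$ of size $\le\lambda$ in which every
convergent sequence has a limit over every $L'\subseteq L$ of size
$\le\mu$.
\end{claim}

\begin{proof}
We build $\delta$-templates $L^\zeta$ for $\zeta\le\lambda$, each a
subtemplate of the later ones, starting with $L^0=\delta$. New indices are
taken from a fixed set of size $\lambda$. As $\lambda^{\aleph_3}=\lambda$,
we can list all potential sequences $\langle\bar b^i:i<\omega_3\rangle$ in
advance, each $\lambda$ times.

\smallskip\noindent
\underline{Successor stages}. If the $\zeta$-th sequence is not a
convergent sequence of $L^\zeta$, do nothing. Otherwise adjoin the classes
$b^*_n$ of the functions $i\mapsto b^i_n$ modulo the tail filter on
$\omega_3$, identifying eventually constant functions with their values.
For countable $B\subseteq L^\zeta$, give $B\cup\bar b^*[\omega]$ the
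structure which $B\cup\bar b^i[\omega]$ has for all large $i$. By
convergence these structures cohere.

Every countable subset of $L^{\zeta+1}$ is isomorphic, over its old part,
to a subset of $L^\zeta$. This gives all the requirements on a
$\delta$-template except cofinality of $\delta$, which holds because
$\omega_3<\cf(\delta)$. Clearly $\bar b^*$ is a limit over $L^\zeta$.

\smallskip\noindent
\underline{Limit stages}. The order is the union of the earlier ones. Let
$\cI^\zeta_y$ consist of the sets $A'\cup A''$, where
$A'\in\cI^\varepsilon_y$ for some $\varepsilon<\zeta$, and $A''$ is a
countable subset of $L^\zeta_\alpha$ for some $\alpha<\delta$ with
$\alpha\le y$. Each earlier $L^\varepsilon$ is a subtemplate, since
$\cI^\varepsilon_\alpha\subseteq\cI^\varepsilon_y$ for such $\alpha$. Only
\ref{a1}(c) needs an argument.

A counterexample $\langle y_n\rangle$ is decreasing, so after dropping
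finitely many terms $\{\alpha<\delta:\alpha\le y_n\}$ is constant. Then
$\{y_m:m>0\}$ is disjoint from $L^\zeta_\alpha$ whenever $\alpha\le y_0$,
so it lies in some $\cI^\varepsilon_{y_0}$. Thus the whole counterexample
lies in the subtemplate $L^\varepsilon$, which is impossible.

\smallskip
Let $L=L^\lambda$. A convergent sequence of $L$ and a set $L'$ of size
$\le\mu$ are contained in some $L^\zeta$ with $\zeta<\lambda$. The sequence
is convergent in all later $L^{\zeta'}$, and is treated at one of those
stages.
\end{proof}

\begin{choice}\label{b5}
Fix $L$ as in \ref{b4}, let $\bbP=\bbP_L$, and let $G\subseteq\bbP$ be
generic. There are at most $\lambda^{\aleph_0}=\lambda$ canonical names, so
$2^{\aleph_0}\le\lambda$ in $\mathbf V[G]$. The indices in the support of
a name form a member of some $\cI_\alpha$, $\alpha<\delta$. So by \ref{a6},
$\langle d_\alpha:\alpha<\delta\rangle$ is a scale and $\gb=\gd=\delta$.
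\end{choice}

\begin{claim}\label{b6}
Let $p_0\in\bbP$ and $\aleph_4\le\nu\le\mu$. For $\beta<\nu$ let
$\dot r_\beta$ be a canonical name with support $(S_\beta,B_\beta)$. Then
there are a countable $R\subseteq\mu$, and canonical names
$\dot r[\bar\xi]$ for all one-to-one
$\bar\xi\in{}^\omega(\mu\setminus R)$, such that:
\begin{enumerate}
\item[(a)] if $\pi$ fixes $R$ pointwise, then
$\pi(\dot r[\bar\xi])=\dot r[\pi\bar\xi]$;
\item[(b)] if $v\subseteq\nu$ is finite and $\bar\xi$ avoids $S_\gamma$ for
all $\gamma\in v$, then there is $\beta\in\nu\setminus v$ such that for
every arithmetical $\varphi$,
\[
p_0\Vdash\varphi(\dot r_\beta,\langle\dot r_\gamma:\gamma\in v\rangle)
\quad\text{iff}\quad
p_0\Vdash\varphi(\dot r[\bar\xi],\langle\dot r_\gamma:\gamma\in v\rangle).
\]
\end{enumerate}
\end{claim}

\begin{proof}
Let $(S,B)$ be the support of $p_0$. For $\aleph_4$ many $\beta$ the sets
$S\cup S_\beta$ form a $\Delta$-system, with root $R\supseteq S$. For these
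$\beta$ choose pairwise disjoint one-to-one sequences
$\bar\xi^\beta\in{}^\omega(\mu\setminus R)$ covering $S_\beta\setminus R$,
and sequences $\bar b^\beta\in{}^\omega L$ covering $B_\beta$.

Replacing the terms of these sequences by their first positions turns
$\dot r_\beta$ into a hereditarily countable object over a fixed countable
set. There are $\aleph_1$ such objects, so we may assume that it is always
the same one. By \ref{b3} and \ref{b4}, a subsequence of the $\bar b^\beta$
of length $\omega_3$ has a limit $\bar b^*$ over
$B\cup\bigcup_{\gamma<\nu}B_\gamma$. Let $\dot r[\bar\xi]$ be obtained by
substituting $\bar\xi$ and $\bar b^*$ into this object. By \ref{a5} it is a
canonical name, and (a) is clear.

For (b), take $\beta\notin v$ so late in the subsequence that
$\bar\xi^\beta$ avoids $\bigcup_{\gamma\in v}S_\gamma$, and $\bar b^\beta$
and $\bar b^*$ are alike over $B\cup\bigcup_{\gamma\in v}B_\gamma$. Some
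permutation of $\mu$ fixes $R\cup\bigcup_{\gamma\in v}S_\gamma$ pointwise
and sends $\bar\xi^\beta$ to $\bar\xi$. The isomorphism of \ref{a5} then
fixes $p_0$ and each $\dot r_\gamma$, $\gamma\in v$, and sends
$\dot r_\beta$ to $\dot r[\bar\xi]$.
\end{proof}

\begin{claim}\label{b7}
In $\mathbf V[G]$, each of $\ga,\ga_e,\ga_p,\ga_g$ is at least $\mu$.
\end{claim}

\begin{proof}
All four are at least $\gb=\delta$. For $\ga$ and $\ga_e$ this is standard.
For the others use
$\gb\le\mathrm{non}(\mathcal M)\le\ga_p,\ga_g$ from \cite{BSZ00}.

Suppose $\delta\le\nu<\mu$ and $p_0$ forces that
$\langle\dot r_\beta:\beta<\nu\rangle$ lists, without repetition, a family
of one of the four kinds. Apply \ref{b6} and choose $\bar\xi$ avoiding $R$
and all $S_\beta$. By \ref{b6}(b), $p_0$ forces that $\dot r[\bar\xi]$ is
not in the family and can be added to it. In the case of groups, $\varphi$
says that the first real is a permutation, differs from the others, and
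generates with them a cofinitary group.
\end{proof}

The next claim is the reason for allowing all thin trees as guards, and not
just those with finitely many branches.

\begin{claim}\label{b8}
Let $\bar\xi^*$ and $\bar\xi^m$ $(m<\omega)$ be pairwise disjoint
one-to-one members of ${}^\omega\mu$ from $\mathbf V$. Let $\pi_m$
interchange $\bar\xi^*$ with $\bar\xi^m$ and fix everything else. Let
\[
M=\{m: x_{\xi^m_j}\rest m=x_{\xi^*_j}\rest m\text{ for all }j<m\}.
\]
Then $M$ is infinite. If $p\in G$ and the support of $p$ avoids every
$\bar\xi^m$, then $\pi_m(p)\in G$ for all but finitely many $m\in M$.
\end{claim}

\begin{proof}
$M$ is infinite by genericity. We use induction on the rank of $p$, and
check that $\pi_m(p)$ is true in the sense of \ref{a6}(3). For large
$m\in M$, the Cohen part $\pi_m(c^p)$ is true by the definition of $M$. The
stems are not moved.

Let $y\in u^p$ and let $N\in F^p_y$ be a $B$-guard. For each $n$, apply the
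induction hypothesis to the member of $G\cap\dom(N_n)$. We get
\begin{enumerate}
\item[$(*)_1$] $(\pi_mN)_n[G]=N_n[G]$ for all but finitely many $m\in M$.
\end{enumerate}
So we can define an entry $N^+_n$ from $N_n[G]$ and the $(\pi_mN)_n[G]$,
$m\in M$, by taking the maximum of the first components and the union of
the second. The sequence $N^+$ belongs to $\mathbf V[G\cap\bbP_B]$.
\begin{enumerate}
\item[$(*)_2$] $N^+$ is the value of a $B$-guard.
\end{enumerate}
This is clear if $N$ is of the first kind. Otherwise let $T,T^m$ be the
thin trees named by $N,\pi_mN$. A branch of $T\cup\bigcup_{m\in M}T^m$
which leaves $T$ at some level is, by $(*)_1$, a branch of one of finitely
many $T^m$. So the union is thin. Choose a $\bbC$-name for it which is
forced outright to be thin.

By $(*)_2$ and \ref{a6}(1), there is $n_1$ such that $s_y(n)$ obeys $N^+_n$
for all $n\ge n_1$. For $|s^p_y|\le n<n_1$ it obeys $N_n[G]$, because
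$p\in G$. By $(*)_1$, for all but finitely many $m\in M$, it follows that
$s_y(n)$ obeys $(\pi_mN)_n[G]$ for every $n\ge|s^p_y|$. There are only
finitely many $y$ and $N$ to consider.
\end{proof}

\begin{claim}\label{b9}
In $\mathbf V[G]$, let $\langle Z_\beta:\beta<\mu\rangle$ list a mad family
without repetition, and let $w\subseteq\mu$ have size $<\mu$. Then some
$Y\subseteq\omega$ is almost disjoint from all $Z_\gamma$, $\gamma\in w$,
and has infinite intersection with infinitely many $Z_\beta$.
\end{claim}

\begin{proof}
By the c.c.c.\ we may assume $w\in\mathbf V$. Let $p_0\in G$ force the
assumption about canonical names $\dot Z_\beta$ with supports
$(S_\beta,B_\beta)$. Let $R$ and $\dot Z[\bar\xi]$ be given by \ref{b6}.
Then
\begin{enumerate}
\item[$(*)$] if $\bar\xi$ avoids $R\cup S_\gamma$, then $p_0$ forces that
$\dot Z[\bar\xi]$ is infinite and almost disjoint from $\dot Z_\gamma$.
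\end{enumerate}
We make the following choices in $\mathbf V$. Choose $\bar\xi^*$ avoiding
$R$ and all $S_\gamma$, $\gamma\in w$. For $\gamma\in w$ choose a maximal
antichain $I_\gamma$ above $p_0$, each member of which forces
$\dot Z_\gamma\cap\dot Z[\bar\xi^*]\subseteq n$ for a specific $n$. Then
choose pairwise disjoint $\bar\xi^m$ such that $\bar\xi^m$ avoids
\begin{itemize}
\item $R$ and $\bar\xi^*$;
\item $S_\gamma$ and the supports of the members of $I_\gamma$, for
$\gamma\in w$;
\item $S_\gamma$, for $\gamma<\mu_m$.
\end{itemize}
At each step fewer than $\mu$ ordinals are excluded. Let $M$ and $\pi_m$ be
as in \ref{b8}, and put $Y=\bigcup_{m\in M}Z[\bar\xi^m]$.

Let $\gamma\in w$, and let $p\in G\cap I_\gamma$ force
$\dot Z_\gamma\cap\dot Z[\bar\xi^*]\subseteq n$. Now $\pi_m$ fixes
$\dot Z_\gamma$, so by \ref{b6}(a) the condition $\pi_m(p)$ forces
$\dot Z_\gamma\cap\dot Z[\bar\xi^m]\subseteq n$. By \ref{b8} this inclusion
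holds for all but finitely many $m\in M$. For the remaining $m$ the
intersection is finite by $(*)$. So $Z_\gamma\cap Y$ is finite.

Finally, by $(*)$ and maximality, $Z[\bar\xi^m]$ has infinite intersection
with some $Z_\beta$ with $\beta\ge\mu_m$. As $M$ is infinite, $Y$ is as
required.
\end{proof}

\begin{conclusion}\label{b10}
In $\mathbf V[G]$ we have $\ga=2^{\aleph_0}=\mu^+$.
\end{conclusion}

\begin{proof}
By \ref{b5} and \ref{b7}, it suffices to refute the existence of a mad
family $\{Z_\beta:\beta<\mu\}$ of size $\mu$. We choose sets
$\omega=Y_0\supseteq Y_1\supseteq\dots$, each having infinite intersection
with infinitely many $Z_\beta$, such that $Y_{n+1}$ is almost disjoint from
$Z_\beta$ for $\beta<\mu_n$.

Given $Y_n$, the infinite sets of the form $Z_\beta\cap Y_n$ form an
infinite mad family on $Y_n$. It has size $\mu$ by \ref{b7}, so \ref{b9}
yields $Y_{n+1}$. An infinite set almost contained in every $Y_n$ is almost
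disjoint from every $Z_\beta$, a contradiction.
\end{proof}

\section{Eventually different families and cofinitary groups}

It remains to show that the other three kinds of maximal families do exist
in size $\mu$. This completes the main result.

\begin{conclusion}\label{c1}
Assume GCH, $\aleph_4\le\delta=\cf(\delta)<\mu$ and $\cf(\mu)=\aleph_0$.
Then some c.c.c.\ forcing notion forces
\[
\gb=\gd=\delta<\ga_e=\ga_p=\ga_g=\mu<\ga=2^{\aleph_0}=\mu^+.
\]
In particular, if ZFC is consistent then so is
$\ga_e=\ga_p=\ga_g=\aleph_\omega<\ga$.
\end{conclusion}

\begin{proof}
Combine \ref{b5}, \ref{b7} and \ref{b10} with \ref{c4} and \ref{c5} below.
\end{proof}

We work in $\mathbf V[G]$. For $\alpha<\delta$ and $i\le3$ let
\[
W_\alpha=\mathbf V[G\cap\bbP_{L_{\omega\alpha}}],\qquad
W^i_\alpha=\mathbf V[G\cap\bbP_{L_{\omega\alpha+2+i}}].
\]
So $W_\alpha\subseteq W^0_\alpha\subseteq\dots\subseteq W^3_\alpha
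\subseteq W_{\alpha+1}$, every real lies in some $W_\alpha$, and
$X\in W_0$. By \ref{a6}(2), for $i<3$ the model $W^{i+1}_\alpha$ contains a
Cohen real over $W^i_\alpha$. Hence it contains a generic over $W^i_\alpha$
for any countable forcing notion in $W^i_\alpha$. Fix in $W_0$ an almost
disjoint family $\langle D_\alpha:\alpha<\delta\rangle$.

\begin{claim}\label{c2}
For each $\alpha<\delta$ there is a family $\cK_\alpha$ of pairwise
disjoint non-empty compact sets, coded in $W^0_\alpha$, which covers
${}^\omega2\cap W_\alpha$. It consists of the singletons $\{x\}$ for
$x\in X$ and countably many other sets.
\end{claim}

\begin{proof}
Let $\beta=\omega\alpha$. Consider the set of $z\in{}^\omega2$ such that,
for almost all $n$, there is $k\in[n,d_{\beta+1}(n)]$ with
$z\rest k\in U_\beta(k)$. This $F_\sigma$ set is coded in $W^0_\alpha$. By
\ref{a6}(2) it is disjoint from $X$ and contains
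$({}^\omega2\cap W_\alpha)\setminus X$. Every $F_\sigma$ subset of
${}^\omega2$ is a countable disjoint union of compact sets.
\end{proof}

For $K\in\cK_\alpha$, call $t\in{}^{\omega>}2$ \emph{$j$-close to $K$} if
$|t|\ge j$, the node $t\rest j$ is an initial segment of a member of $K$,
and, in case $K=\{x\}$ with $x\in X$, $t$ is not an initial segment of $x$.

\begin{observation}\label{c3}
1) If $x\in X$ and $K\in\cK_\alpha$, then for large $j$ no initial segment
of $x$ is $j$-close to $K$.

\noindent
2) If $K\ne K'$ are in $\cK_\alpha$, then for large $j$ no node is
$j$-close to both.

\noindent
3) Let $\langle t_n:n\in E\rangle\in W_\alpha$, with $E$ infinite and
$t_n\in{}^n2$. Then for some infinite $E'\subseteq E$ in $W_\alpha$, one of
the following holds:
\begin{enumerate}
\item[(a)] for some $x\in X$ we have $t_n=x\rest n$ for all $n\in E'$;
\item[(b)] for some $K\in\cK_\alpha$ and every $j$, almost all $t_n$
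$(n\in E')$ are $j$-close to $K$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (2) hold by compactness. For (3), pass in $W_\alpha$ to a
convergent subsequence, and take the member of $\cK_\alpha$ containing its
limit.
\end{proof}

\begin{claim}\label{c4}
There is a maximal eventually different family of size $\mu$.
\end{claim}

\begin{proof}
We use functions from $\omega$ to the countable set ${}^{\omega>}2$. For
$\alpha<\delta$ and $K\in\cK_\alpha\cup\{\infty\}$, consider sequences
$\langle(n_j,t_j):j<\omega\rangle$ in which the $n_j\in D_\alpha$ increase
and:
\begin{itemize}
\item if $K=\infty$, then $|t_j|\ne n_j$;
\item otherwise $|t_j|=n_j$ and $t_j$ is $j$-close to $K$.
\end{itemize}
Choose such a sequence which is generic over $W^0_\alpha$ for the forcing
of its possible finite initial segments. Assign distinct members of $X$ to
the pairs $(\alpha,K)$. For $x\in X$ let $f_x(n)=x\rest n$, except that
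$f_x(n_j)=t_j$ if $x$ is assigned to $(\alpha,K)$. By \ref{c3}(1),(2) and
the almost disjointness of the $D_\alpha$, the $f_x$ are pairwise
eventually different.

Let $h\in W_\alpha$. If $|h(n)|\ne n$ for infinitely many $n\in D_\alpha$,
then by genericity $h$ agrees infinitely often with the function assigned
to $(\alpha,\infty)$. Otherwise apply \ref{c3}(3) to the values of $h$ on
$D_\alpha$. In case (b), $h$ agrees infinitely often with the function
assigned to $(\alpha,K)$. In case (a), $h(n)=x\rest n$ on $E'$, and
$f_x(n)=x\rest n$ for infinitely many $n\in E'$. The latter holds by
genericity if $x$ is assigned to a pair $(\alpha,K)$, and by almost
disjointness otherwise.
\end{proof}

\begin{claim}\label{c5}
There is a cofinitary group $\Gamma$ of size $\mu$ such that every
permutation of $\omega$ agrees infinitely often with a member of $\Gamma$.
Hence $\ga_p,\ga_g\le\mu$.
\end{claim}

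\begin{proof}
\underline{Stage A}: the generators.

Let $R_n$ be the set of reduced words of length $\le n$ in the free group
on ${}^n2$. Free groups are residually finite. So we can choose, in
$\mathbf V$, finite groups $H_n$ and homomorphisms from these free groups
into $H_n$ which are one-to-one on $R_n$, with
\[
|H_n|>\textstyle\sum_{m<n}|H_m|+n|R_n|.
\]
Identify $\omega$ with the disjoint union of the $H_n$, on which words act
by left multiplication. For $x\in X$ define $g_x(k)=(x\rest n)k$ for
$k\in H_n$. Call $m$ \emph{$j$-remote from} $k\in H_n$ if
$m\in\bigcup_{n'\ge n}H_{n'}$ and $m\ne wk$ for every word $w$ of length
$\le j$.

For $\alpha<\delta$ choose \emph{base points} $k^\alpha_n\in H_n$, forming
a sequence in $W^1_\alpha$ which is Cohen generic over $W^0_\alpha$. The
\emph{types of level $\alpha$} are $\infty$ and the pairs $(K,r)$ with
$K\in\cK_\alpha$ and $1\le r<\omega$. For each type consider sequences
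$\langle(n_j,m_j,i_j):j<\omega\rangle$ with $n_j\in D_\alpha$,
$i_j<\omega$, and $m_j\in H_{n'}$ for some $n'\in[n_j,n_{j+1})$, such that:
\begin{itemize}
\item for type $\infty$, $m_j$ is $j$-remote from $k^\alpha_{n_j}$;
\item for type $(K,r)$, $m_j=wk^\alpha_{n_j}$ for some $w\in R_{n_j}$ of
length $r$ whose leftmost letter is $t^{\pm1}$ with $t$ being $j$-close to
$K$.
\end{itemize}
Choose such a sequence generically, by finite initial segments. For type
$(K,r)$ take it in $W^2_\alpha$ and generic over $W^1_\alpha$. For type
$\infty$ take it in $W^3_\alpha$ and generic over $W^2_\alpha$.

Assign distinct members of $X$ to the triples $(\alpha,\tau,i)$, where
$\tau$ is a type of level $\alpha$ and $i<\omega$. If $x$ is assigned to
$(\alpha,\tau,i)$, we say that $x$ has level $\alpha$ and type $\tau$. Its
\emph{sites} are the pairs $(k^\alpha_{n_j},m_j)$ with $i_j=i$, from the
sequence chosen for $\tau$; we call $m_j$ the \emph{target}. An unassigned
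$x$ has no sites.

Let $\sigma_x$ be the product of the disjoint transpositions
$(g_x(k)\ m)$ over the sites $(k,m)$ of $x$, and let $g'_x=\sigma_xg_x$.
Thus $g'_x(k)=m$ at every site, and $g'_x$ differs from $g_x$ at no more
than two points of each $H_n$. The same holds for the inverses. Let
$\Gamma$ be generated by the $g'_x$. For a word $\gamma$ over $X$, let
$\gamma^\circ$ and $\gamma'$ be its values at the $g_x$ and at the $g'_x$.
Let $\gamma[n]$ be the word obtained by replacing each $x$ by $x\rest n$.

\smallskip\noindent
\underline{Stage B}: $\Gamma$ is cofinitary.

Fix a finite $F\subseteq X$ and $\ell<\omega$. The \emph{old graph} has an
edge from $k$ to $g_x(k)$ for all $k\in\omega$ and $x\in F$. For all large
$n$:
\begin{enumerate}
\item[$(*)_1$] the old graph has no cycle of length $\le\ell$ in $H_n$;
\item[$(*)_2$] the sites of members of $F$ whose base point is in $H_n$
share that base point and have distinct types; their targets are at
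distance $>\ell+1$ in the old graph from the base point and from each
other.
\end{enumerate}
The first assertion is clear. The first half of $(*)_2$ holds since the
$D_\alpha$ are almost disjoint. For the second half, let $wk$ be a target
of type $(K,r)$, and let $\gamma$ be a reduced word over $F$ of length
$\le\ell+1$. By \ref{c3}(1), for large $n$ the leftmost letter of $w$ does
not come from $F$. So $\gamma[n]w$ is a non-empty reduced word in $R_n$. If
it is the word of a target of type $(K',r')$, then $\gamma$ is empty by
\ref{c3}(1), so $r=r'$, and $K=K'$ by \ref{c3}(2). A target of type
$\infty$ is $j$-remote with $j$ as large as we please. This proves $(*)_2$.

Now add a \emph{jump edge} between $g_x(k)$ and $m$ for each site $(k,m)$
of each $x\in F$. The new graph is locally finite.
\begin{enumerate}
\item[$(*)_3$] The new graph has only finitely many cycles of length
$\le\ell$.
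\end{enumerate}
Otherwise there is such a cycle for which the first $H_n$ that it meets has
$n$ as large as required above. At most one edge joins $H_n$ to the later
groups, namely the jump edge of a site of type $\infty$. So the cycle stays
in $H_n$. By $(*)_1$ it contains a jump edge, with target $m$ say. Follow
the cycle from $m$, away from this edge, until it next enters a jump edge.
By $(*)_2$ this can only happen at $m$ and with the same jump edge. So we
have traversed a cycle of old edges, contrary to $(*)_1$.

Let $\gamma$ be a non-empty reduced word over $F$, and take
$\ell=2|\gamma|$. A fixed point of $\gamma'$ gives a closed walk of length
$\le\ell$, consisting of old edges spelling $\gamma$ with some jump edges
inserted. By $(*)_3$ and local finiteness, for all but finitely many
starting points this walk lies in a forest. It would then reduce to the
trivial walk by cancellations, and erasing the jump edges would reduce
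$\gamma$ to the empty word. So $\gamma'$ has finitely many fixed points.
Thus $\Gamma$ is cofinitary and free of rank $\mu$.

\smallskip\noindent
\underline{Stage C}: catching a permutation $h\in W_\alpha$.

Suppose first that for each $j$ there are infinitely many $n\in D_\alpha$
such that $h(k)$ is $j$-remote from $k$ for some $k\in H_n$. Choose in
$W_\alpha$ such points $k$, in distinct groups, with $j$ tending to
infinity. Infinitely many of them are base points of level $\alpha$, by
genericity. By genericity again, infinitely many of the pairs $(k,h(k))$
are sites of the $x$ assigned to $(\alpha,\infty,0)$. So $h$ agrees
infinitely often with $g'_x$.

Suppose instead that this fails for some $j$. Since $h$ is one-to-one, it
sends at most $\sum_{m<n}|H_m|$ points of $H_n$ to earlier groups. So for
almost all $n\in D_\alpha$ there is a reduced word $w_n$ of length $\le j$
such that $h(k)=w_nk$ for at least $n$ points $k\in H_n$. Work in
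$W_\alpha$. Fix the length and the exponents of $w_n$ on an infinite set,
and apply \ref{c3}(3) to its letters from left to right. We get an infinite
$E\subseteq D_\alpha$ and a word $\gamma$ over $X$ with $w_n=\gamma[n]v_n$
for $n\in E$, such that one of the following holds:
\begin{enumerate}
\item[(i)] all $v_n$ are empty;
\item[(ii)] all $v_n$ have the same length $r\ge1$, and their leftmost
letters satisfy \ref{c3}(3)(b) for some $K$.
\end{enumerate}

Say that $x$ \emph{disturbs} $m$ if, in the computation of
$\gamma^\circ(m)$, some step $g_x^{\pm1}$ is applied to a point at which it
differs from $(g'_x)^{\pm1}$. Each $x$ disturbs at most $2|\gamma|$ points
of each $H_n$. If no letter of $\gamma$ disturbs $m$, then
$\gamma'(m)=\gamma^\circ(m)$. So in case (i), $h$ agrees infinitely often
with $\gamma'$.

Assume (ii). For large $n\in E$ choose $k_n\in H_n$ with $h(k_n)=w_nk_n$,
such that $m_n=v_nk_n$ is not disturbed by any letter of $\gamma$ of level
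$<\alpha$. The permutations $g'_x$ for those letters belong to $W_\alpha$,
so the choice can be made in $W_\alpha$. Choose $i$ such that the $x^*$
assigned to $(\alpha,(K,r),i)$ does not occur in $\gamma$. By the
genericity of the base points, and then of the sequence of type $(K,r)$,
the set
\[
E_1=\{n\in E:(k_n,m_n)\text{ is a site of }x^*\}\in W^2_\alpha
\]
is infinite.

The sequence of type $\infty$ and level $\beta$ is generic over
$W^2_\beta$. So every infinite set in $W^2_\beta$ has an infinite subset in
$W_{\beta+1}$ consisting of $n$ such that no site from that sequence has a
point in $H_n$. Apply this to $E_1$ for the finitely many levels
$\beta\ge\alpha$ of letters of $\gamma$, in increasing order. We obtain an
infinite $E_2\subseteq E_1$.

For large $n\in E_2$, no letter of $\gamma$ disturbs $m_n$:
\begin{itemize}
\item letters of level $<\alpha$ do not, by the choice of $k_n$;
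\item letters of type $\infty$ and level $\ge\alpha$ do not, by the choice
of $E_2$;
\item other letters of level $\beta>\alpha$ have no sites in $H_n$, as
$D_\alpha\cap D_\beta$ is finite;
\item other letters of level $\alpha$ do not, by $(*)_2$ applied to $x^*$
and the letters of $\gamma$, with $\ell=|\gamma|+1$.
\end{itemize}
Hence $h(k_n)=\gamma^\circ(m_n)=\gamma'(g'_{x^*}(k_n))$ for infinitely many
$n$.

\smallskip
So $\Gamma$ is a maximal eventually different family of permutations. A
member of a cofinitary group containing $\Gamma$ agrees infinitely often
with a member of $\Gamma$, and therefore equals it. So $\Gamma$ is also a
maximal cofinitary group.
\end{proof}

\begin{discussion}\label{c6}
The countable cofinality of $\mu$ is used in \ref{b9} and \ref{b10}. We do
not know whether $\ga_g<\ga$ or $\ga_e<\ga$ is consistent with the smaller
cardinal regular. Vaughan's question whether $\mathfrak i<\ga$ is
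consistent is not answered by this construction.
\end{discussion}

\end{document}
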